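\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}

\newcommand{\vs}{\vspace{0.5cm}}
\newcommand{\vsv}{\vspace{0.12cm}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The space forms among pluriclosed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long-standing conjecture predicts that a compact Hermitian manifold
whose Chern holomorphic sectional curvature is a constant $c$ is
K\"ahler if $c\neq 0$, and Chern flat if $c=0$. We prove it for all
pluriclosed metrics, in every dimension and for every $c$, without
using compactness. When $c\neq 0$, even a locally defined pluriclosed
metric of this kind is K\"ahler. When $c=0$, we write down all the
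local solutions, and show that the complete ones are K\"ahler and flat.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M^n,g)$ carries three distinguished metric
connections: the Riemannian connection $\nabla$, the Chern connection
$\nabla^c$, and the Bismut connection $\nabla^b$. They agree only in
the K\"ahler case. Khan, Yang and Zheng began their paper \cite{KYZ}
with the problem of finding the space forms of each of them.

\vsv

The compact flat ones are now all known. For $\nabla^c$ they are
quotients of complex Lie groups, by Boothby \cite{Boothby}. For
$\nabla^b$ they are quotients of Samelson spaces, by Wang, Yang and
Zheng \cite{WYZ}. For $\nabla$ they are finitely covered by complex tori
or by (affine versions of) the warped tori of Borisov, Salamon and
Viaclovsky \cite{BSV}. This was shown in \cite{KYZ} for $n=3$, and by
Wang, Yau and Zheng \cite{WYauZ} in general.

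\vsv

The main part of the problem concerns constant holomorphic sectional
curvature. Write $R^c$ for the curvature tensor of $\nabla^c$, and
$$ H(u)=R^c_{u\bar u u\bar u}/|u|^4 $$
for a nonzero vector $u$ of type $(1,0)$. Unless $g$ is K\"ahler, $H$
sees only a part of $R^c$. Nevertheless it has long been conjectured
that a compact Hermitian manifold with $H\equiv c$ is K\"ahler if
$c\neq 0$, and Chern flat if $c=0$.

\vsv

For $n=2$ this is due to Balas and Gauduchon \cite{BG} and to Apostolov,
Davidov and Mu\v{s}karov \cite{ADM}. It also holds for locally
conformally K\"ahler metrics (\cite{CCN}, \cite{HW}). For $c\neq 0$,
Qin and Tian \cite{QT1} proved it by local arguments for threefolds, for
balanced fourfolds, and under certain rank bounds. Chen and Zheng
\cite{CZ} settled the case $n=3$, $c=0$. Very recently Qin and Tian
proved the case $c<0$ in all dimensions
\cite[Corollary 1.2]{QT2}. On the other hand, they found compact
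balanced counterexamples with $c=0$ for every $n\geq 7$ \cite{QT1}.
So in high dimensions the conjecture needs a hypothesis on the metric,
and being balanced is not enough. We will work with the other principal
class of special Hermitian metrics.

\begin{definition}[\textbf{Pluriclosed metrics}]
A Hermitian metric $g$ with fundamental form $\omega$ is pluriclosed if
$\partial\overline{\partial}\omega=0$.
\end{definition}

The conjecture was first studied in this class by Rao and Zheng
\cite{RZ}, who proved it when the Bismut curvature has the K\"ahler
symmetries. For pluriclosed metrics on compact manifolds already known
to be K\"ahlerian, Broder and Tang \cite{BT} proved the case $c=0$, and
Tang \cite{Tang} the case $c<0$. The compact case with $c=0$ and
vanishing first Chern--Ricci form is covered by \cite{QT1}.

\vsv

Our main result removes all of these extra assumptions, compactness
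included, and applies equally to positive $c$.

\begin{theorem}\label{nonzero}
Let $(M^n,g)$ be a pluriclosed manifold, not necessarily complete, whose
Chern holomorphic sectional curvature is a constant $c\neq 0$. Then $g$
is K\"ahler.
\end{theorem}

For $c=0$ there are non-K\"ahler local solutions, and they can be listed.

\begin{theorem}\label{zero}
A Hermitian metric $g$ is pluriclosed with $H\equiv 0$ if and only if
every point is the center of a holomorphic chart in which
\begin{equation}\label{normalform}
g_{i\bar j}=\delta_{ij}+\sum_{k=1}^n
\big(\, b_{kij}\,z_k+\overline{b_{kji}}\,\overline{z_k}\,\big),
\qquad b_{kij}=-b_{ikj}\in{\mathbb C}.
\end{equation}
If such a metric is complete, then it is K\"ahler and flat.
\end{theorem}

Together with the classical description of complete K\"ahler manifolds
of constant holomorphic sectional curvature \cite[Chapter IX, \S 7]{KN},
this gives the full list of pluriclosed space forms.

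\begin{corollary}\label{spaceforms}
The universal cover of a complete connected pluriclosed manifold with
constant Chern holomorphic sectional curvature is, up to scaling,
holomorphically isometric to ${\mathbb P}^n$, ${\mathbb C}^n$ or the
unit ball, with its standard K\"ahler metric. In particular, the
conjecture holds for all pluriclosed metrics.
\end{corollary}

Theorem \ref{nonzero} also has a consequence for arbitrary Hermitian
metrics. X.~Yang and Zheng \cite{XYZ} conjectured that the real
bisectional curvature of a compact Hermitian manifold of dimension at
least two is never a nonzero constant, and Tang \cite{Tang} proved this.
The obstruction turns out to be local.

\begin{corollary}\label{rbc}
For $n\geq 2$, no Hermitian metric on a nonempty open subset of
${\mathbb C}^n$ has nonzero constant real bisectional curvature.
\end{corollary}

The proof of Theorem \ref{nonzero} takes place in a single tangent
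space. In Section \ref{identities} we differentiate the equation
$H\equiv c$ twice, in two ways. The first identity holds for all
Hermitian metrics. It is an integrability condition in the spirit of the
local computations of \cite{QT1} and \cite{CZ}, and we do not claim it
as new. The second identity is special to pluriclosed metrics and is the
key point. It is not definite, but in Section \ref{kernel} a degree
argument produces a direction in which it becomes a sum of squares. The
first identity then puts this direction in the kernel of the torsion,
although it was chosen perpendicular to that kernel. Theorem \ref{zero}
is proved in Section \ref{zerocase}.

\vsv

We do not settle the case $c>0$, $n\geq 4$ for metrics that are not
pluriclosed, nor the analogous problems for $\nabla$ and $\nabla^b$. In
Section \ref{tori} we prove one result for $\nabla$, on the tori of
\cite{KYZ}, and end with a question.

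\vs

\section{Two identities for the torsion and curvature}\label{identities}

In this section and the next two, $(M^n,g)$ is a Hermitian manifold with
$H\equiv c$. We extend $g=\langle\ ,\ \rangle$ bilinearly over
${\mathbb C}$, and write $|u|^2=\langle u,\bar u\rangle$ and
$R^c_{XYZW}=\langle R^c(X,Y)Z,W\rangle$. For covectors of type $(1,0)$
we put $(\alpha,\beta)=\sum_k\alpha(e_k)\overline{\beta(e_k)}$, where
$e$ is any unitary frame.

\vsv

Fix a holomorphic chart. The letters $u,v,w,x,y$ will denote vector
fields of type $(1,0)$, and $\mu,\xi,\zeta$ vector fields of type
$(0,1)$, all with \emph{constant coefficients}. The operators
$\partial_u$, $\partial_\mu$ act on the coordinate components of
tensors, so they commute with each other. We abbreviate
$g_{u\mu}=\langle u,\mu\rangle$. Let us split
$$ \nabla^c_uv=\Gamma(u,v)+T(u,v) $$
into its symmetric and skew-symmetric parts. Thus $T$ is half of the
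Chern torsion, and $g$ is K\"ahler exactly when $T=0$. With
$T_{uv\mu}=\langle T(u,v),\mu\rangle$, we have
\begin{equation}\label{dg}
\partial_u g_{v\mu}=\langle\Gamma(u,v),\mu\rangle+T_{uv\mu},
\qquad 2T_{uv\mu}=\partial_ug_{v\mu}-\partial_vg_{u\mu}.
\end{equation}
Up to a constant factor, the $T_{uv\mu}$ are the coefficients of
$\partial\omega$. Hence $g$ is pluriclosed if and only if
\begin{equation}\label{skt}
\partial_\xi T_{uv\zeta}=\partial_\zeta T_{uv\xi}.
\end{equation}

Since $\nabla^c_u\mu=\nabla^c_\mu u=0$, the Chern curvature is
\begin{equation}\label{curv}
R^c_{u\xi v\zeta}=-\langle v,\partial_u(\nabla^c_\xi\zeta)\rangle
=-\partial_u\partial_\xi g_{v\zeta}
+\langle\nabla^c_uv,\nabla^c_\xi\zeta\rangle .
\end{equation}
We will only need its symmetrization in $\xi$ and $\zeta$,
\begin{equation}\label{defB}
B_{\xi\zeta}(u,v):=\tfrac12\big(R^c_{u\xi v\zeta}+R^c_{u\zeta v\xi}\big)
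=-\langle v,\partial_u\overline{\Gamma}(\xi,\zeta)\rangle ,
\end{equation}
where $\overline{\Gamma}(\bar x,\bar y)=\overline{\Gamma(x,y)}$.

\vsv

The polynomial $R^c_{u\mu u\mu}-c\,g_{u\mu}^2$ in $(u,\mu)$ vanishes when
$\mu=\bar u$, so it vanishes identically. Polarizing, we obtain
\begin{equation}\label{defA}
B_{\xi\zeta}(u,v)=\frac c2\big(g_{u\xi}g_{v\zeta}+g_{u\zeta}g_{v\xi}\big)
+A_{\xi\zeta}(u,v),
\end{equation}
where the tensor $A$ is symmetric in $\xi,\zeta$ and
\emph{skew-symmetric} in $u,v$. By \eqref{curv}, the same fact can be
written as the differential equation
\begin{equation}\label{main}
\tfrac12\,\partial_\mu\big(\partial_xg_{y\mu}+\partial_yg_{x\mu}\big)
=\langle\Gamma(x,y),\overline{\Gamma}(\mu,\mu)\rangle
-c\,g_{x\mu}g_{y\mu},
\end{equation}
valid throughout the chart. Each of its three terms is symmetric
bilinear in $x,y$ and quadratic in $\mu$.

\vsv

Now fix a point $p$ and center the chart there. Replacing $z_k$ by
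$z_k+\frac12\sum\Gamma^k_{ij}(p)z_iz_j$, we may assume that
$$ \Gamma(p)=0. $$
At $p$, define the vector
$$ r(u,v)=\partial_u\Gamma(u,v)-\partial_v\Gamma(u,u). $$
It is linear in $v$, and $r(u,u)=0$. If we insert \eqref{dg} into
$\partial_u(\partial_vg_{u\mu})=\partial_v(\partial_ug_{u\mu})$, we find
\begin{equation}\label{dT}
\partial_uT_{uv\mu}=\langle r(u,v),\mu\rangle \qquad\text{at } p.
\end{equation}

\begin{lemma}\label{first}
If $H\equiv c$, then at $p$ we have, for all $u,v,\xi,\zeta$,
\begin{equation}\label{E1}
B_{\xi\zeta}\big(r(u,v),v\big)+B_{\xi\zeta}\big(r(v,u),u\big)
+3c\,T_{uv\xi}T_{uv\zeta}=0 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $\xi=\zeta=\mu$. Write $B=B_{\mu\mu}$,
$\theta_x=g_{x\mu}$, $r=r(u,v)$ and $r'=r(v,u)$. For a field $k$ of
symmetric bilinear forms, consider the classical Saint-Venant operator
$$ Sk=\partial_u^2\,k(v,v)-2\,\partial_u\partial_v\,k(u,v)
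+\partial_v^2\,k(u,u). $$
It annihilates $k(x,y)=\partial_x\theta_y+\partial_y\theta_x$, and hence
the left side of \eqref{main}.

Next we apply $S$ to $\langle\Gamma,\overline{\Gamma}(\mu,\mu)\rangle$.
Both factors vanish at $p$, so only the terms in which each factor
receives one derivative survive. By \eqref{defB} they add up to
$$ -2\langle r,\partial_v\overline{\Gamma}(\mu,\mu)\rangle
-2\langle r',\partial_u\overline{\Gamma}(\mu,\mu)\rangle
=2B(v,r)+2B(u,r'). $$
For the last term of \eqref{main}, the product rule gives
\begin{align*}
S(\theta\otimes\theta)={}&
2\theta_v\,\partial_u(\partial_u\theta_v-\partial_v\theta_u)
+2\theta_u\,\partial_v(\partial_v\theta_u-\partial_u\theta_v)\\
&+2(\partial_u\theta_v)^2+2(\partial_v\theta_u)^2
-2\,\partial_u\theta_v\,\partial_v\theta_u
-2\,\partial_u\theta_u\,\partial_v\theta_v .
\end{align*}
At $p$ we have $\partial_x\theta_y=T_{xy\mu}$. So by \eqref{dg} and
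\eqref{dT} this equals
$4\theta_v\theta_r+4\theta_u\theta_{r'}+6T_{uv\mu}^2$. Therefore
$$ B(v,r)+B(u,r')=2c\,\theta_v\theta_r+2c\,\theta_u\theta_{r'}
+3c\,T_{uv\mu}^2 . $$
Since $2c\,\theta_x\theta_y=B(x,y)+B(y,x)$ by \eqref{defA}, this is
\eqref{E1}.
\end{proof}

For a pluriclosed metric there is a second operator, of mixed type, that
annihilates the left side of \eqref{main}.

\begin{lemma}\label{second}
If $H\equiv c$ and $g$ is pluriclosed, then for any orthonormal pair
$u,v$ at $p$,
\begin{equation}\label{E2}
\begin{split}
|r(u,v)|^2&+|A_{\bar u\bar u}(v,\cdot)|^2+|A_{\bar u\bar v}(u,\cdot)|^2\\
&-2\re\big(A_{\bar u\bar u}(u,\cdot),\,A_{\bar u\bar v}(v,\cdot)\big)
\ =\ \frac{9c}{2}\,|T_{uv\bar u}|^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For fields $k$ and $q$ of symmetric bilinear forms on vectors of type
$(1,0)$ and $(0,1)$ respectively, put
$$ \delta k=\partial_u\,k(u,v)-\partial_v\,k(u,u),\qquad
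\bar\delta q=\partial_{\bar u}\,q(\bar u,\bar v)
-\partial_{\bar v}\,q(\bar u,\bar u). $$
We apply $\delta$ to \eqref{main}, polarize the resulting quadratic form
in $\mu$, apply $\bar\delta$, and evaluate at $p$. Set
$$ \tau=T_{uv\bar u}(p),\qquad a=A_{\bar u\bar v}(u,v)(p), $$
and let $Q(A)$ be the sum of the three terms of \eqref{E2} that contain
$A$.

\vsv

\emph{The left side.} Here $\delta$ gives
$$ \partial_\mu\Big(\tfrac12\partial_u(\partial_ug_{v\mu}
+\partial_vg_{u\mu})-\partial_v\partial_ug_{u\mu}\Big)
=\partial_u\partial_\mu T_{uv\mu}. $$
Then $\bar\delta$ gives
$\frac12\partial_u\partial_{\bar u}
(\partial_{\bar u}T_{uv\bar v}-\partial_{\bar v}T_{uv\bar u})$, which is
zero by \eqref{skt}.

\vsv

\emph{The term $\langle\Gamma,\overline{\Gamma}\rangle$.} Again each
factor must receive one derivative. The terms in which the $(1,0)$
derivative falls on $\Gamma$ add up to
$\langle\delta\Gamma,\bar\delta\,\overline{\Gamma}\rangle=|r(u,v)|^2$.
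The remaining ones are
\begin{align*}
&\langle\partial_{\bar v}\Gamma(u,u),
\partial_v\overline{\Gamma}(\bar u,\bar u)\rangle
+\langle\partial_{\bar u}\Gamma(u,v),
\partial_u\overline{\Gamma}(\bar u,\bar v)\rangle\\
&\qquad-\langle\partial_{\bar v}\Gamma(u,v),
\partial_u\overline{\Gamma}(\bar u,\bar u)\rangle
-\langle\partial_{\bar u}\Gamma(u,u),
\partial_v\overline{\Gamma}(\bar u,\bar v)\rangle .
\end{align*}
By \eqref{defB},
$\partial_x\overline{\Gamma}(\xi,\zeta)
=-\sum_kB_{\xi\zeta}(x,e_k)\,\overline{e_k}$, so this expression is
$Q(B)$. By \eqref{defA},
\begin{align*}
B_{\bar u\bar u}(v,\cdot)&=A_{\bar u\bar u}(v,\cdot), &
B_{\bar u\bar v}(u,\cdot)&=A_{\bar u\bar v}(u,\cdot)
+\tfrac c2\langle\cdot,\bar v\rangle,\\
B_{\bar u\bar u}(u,\cdot)&=A_{\bar u\bar u}(u,\cdot)
+c\langle\cdot,\bar u\rangle, &
B_{\bar u\bar v}(v,\cdot)&=A_{\bar u\bar v}(v,\cdot)
+\tfrac c2\langle\cdot,\bar u\rangle .
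\end{align*}
Hence $Q(B)=Q(A)+(c\re a+\frac14c^2)+(2c\re a-c^2)$, and the whole
contribution is
\begin{equation}\label{part1}
|r(u,v)|^2+Q(A)+3c\re a-\tfrac34c^2 .
\end{equation}

\vsv

\emph{The term $g_{x\mu}g_{y\mu}$.} By \eqref{dg}, applying $\delta$
gives $g_{u\mu}X_\mu+g_{v\mu}Y_\mu$, where
$$ X_\mu=3T_{uv\mu}-\langle\Gamma(u,v),\mu\rangle,\qquad
Y_\mu=\langle\Gamma(u,u),\mu\rangle . $$
At $p$ we have $Y=0$, $X_{\bar u}=3\tau$,
$\partial_{\bar u}g_{u\bar u}=0$, and
$\partial_{\bar u}g_{u\bar v}=-\partial_{\bar v}g_{u\bar u}=\bar\tau$.
So $\bar\delta$ gives
\begin{equation}\label{XY}
\tfrac92|\tau|^2+\tfrac12\partial_{\bar u}X_{\bar v}
-\partial_{\bar v}X_{\bar u}+\tfrac12\partial_{\bar u}Y_{\bar u}.
\end{equation}
To evaluate these derivatives, take the part of \eqref{curv} that is
symmetric in $\xi,\zeta$ and skew-symmetric in $u,v$. In view of
$\Gamma(p)=0$ and \eqref{skt}, it reads
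\begin{equation}\label{dbarT}
\partial_\xi T_{uv\zeta}=-A_{\xi\zeta}(u,v)\qquad\text{at } p.
\end{equation}
Also $\partial_{\bar x}\langle\Gamma(u,w),\bar y\rangle
=-\overline{B_{\bar u\bar w}(x,y)}$ at $p$, by \eqref{defB}. Thus
$$ \partial_{\bar u}X_{\bar v}=-3a+\tfrac c2+\bar a,\qquad
\partial_{\bar v}X_{\bar u}=-3a+\tfrac c2-\bar a,\qquad
\partial_{\bar u}Y_{\bar u}=-c, $$
and \eqref{XY} becomes
\begin{equation}\label{part2}
\tfrac92|\tau|^2+3\re a-\tfrac34c .
\end{equation}

By \eqref{main}, the quantity \eqref{part1} is $c$ times \eqref{part2}.
The terms in $\re a$ and $c^2$ cancel, and \eqref{E2} remains.
\end{proof}

\vs

\section{The kernel of the torsion}\label{kernel}

The left side of \eqref{E2} has no sign in general, because of its last
term. The skew-symmetry of $A$ allows us to remove that term by a
suitable choice of $v$.

\begin{lemma}\label{vanish}
Assume that $g$ is pluriclosed and $H\equiv c$. Let $u$ be a unit vector
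at $p$ such that $c\,T_{uv\bar u}=0$ for all $v$. Then for all $v$ and
$\zeta$,
$$ r(u,v)=0,\qquad A_{\bar u\bar u}=0,\qquad
A_{\bar u\zeta}(u,\cdot)=0 . $$
\end{lemma}

\begin{proof}
The right side of \eqref{E2} vanishes for every unit vector $v\perp u$.
Put $\alpha=A_{\bar u\bar u}(u,\cdot)$, and suppose that $\alpha\neq0$.
Let
$$ v=\frac{1}{|\alpha|}\sum_k\overline{\alpha(e_k)}\,e_k . $$
This is a unit vector, and it is perpendicular to $u$ since
$\alpha(u)=0$. For this $v$,
$$ \big(A_{\bar u\bar v}(v,\cdot),\,\alpha\big)
=|\alpha|\,A_{\bar u\bar v}(v,v)=0 . $$
So \eqref{E2} forces $A_{\bar u\bar u}(v,\cdot)=0$. But
$A_{\bar u\bar u}(v,u)=-\alpha(v)=-|\alpha|$, a contradiction.

Hence $\alpha=0$, and the left side of \eqref{E2} is a sum of three
squares for every unit vector $v\perp u$. It follows that $r(u,v)$,
$A_{\bar u\bar u}(v,\cdot)$ and $A_{\bar u\bar v}(u,\cdot)$ vanish for
$v\perp u$. They also vanish for $v=u$, and therefore for all $v$.
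\end{proof}

When $c\neq0$, the vectors required by Lemma \ref{vanish} exist for a
topological reason.

\begin{lemma}\label{degree}
Any nonzero complex subspace $V\subseteq T_p^{1,0}M$ contains a unit
vector $u$ such that $T_{uv\bar u}=0$ for all $v\in V$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_m$ be a unitary basis of $V$, and $S^{2m-1}$ its unit
sphere. Define $f:S^{2m-1}\rightarrow V$ by
$$ f(u)=\sum_{k=1}^m\overline{T_{u\,e_k\,\bar u}}\ e_k . $$
Then $\langle u,\overline{f(u)}\rangle=T_{uu\bar u}=0$, and
$f(\lambda u)=f(u)$ whenever $|\lambda|=1$. Suppose that $f$ has no zero,
and let $F=f/|f|$. Since $F(u)\perp u$, the maps
$u\mapsto(\cos t)\,u+(\sin t)F(u)$ form a homotopy of self-maps of
$S^{2m-1}$ from the identity to $F$. So $F$ has degree one. But $F$
factors through ${\mathbb P}^{m-1}$, which has real dimension $2m-2$, so
its degree is zero. Hence $f$ has a zero.
\end{proof}

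\begin{proof}[{\bf Proof of Theorem \ref{nonzero}}]
Fix $p\in M$, and consider the kernel of the torsion,
$$ N=\{\,w\in T^{1,0}_pM \ \mid\ T(w,v)=0\ \text{ for all } v\,\}. $$
This is one of the kernel spaces used in \cite{KYZ}. Suppose that
$T\neq0$ at $p$, so that $N^\perp\neq0$. Lemma \ref{degree} gives a unit
vector $u\in N^\perp$ with $T_{uv\bar u}=0$ for all $v\in N^\perp$. The
same equality is trivial for $v\in N$. Thus it holds for all $v$, and
Lemma \ref{vanish} applies to $u$.

Take any $v$, and put $w=r(v,u)$. As $r(u,v)=0$, identity \eqref{E1}
reduces to
\begin{equation}\label{reduced}
B_{\xi\zeta}(w,u)+3c\,T_{uv\xi}T_{uv\zeta}=0\qquad
\text{for all } \xi,\zeta .
\end{equation}

\vsv

{\bf Claim 1:} {\em The vector $w$ is zero.}

\vsv

Take $\xi=\bar u$ in \eqref{reduced}. The second term vanishes by the
choice of $u$, and $A_{\bar u\zeta}(w,u)=0$ by Lemma \ref{vanish}. So
\eqref{defA} gives
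$$ \frac c2\big(g_{w\bar u}\,g_{u\zeta}+g_{w\zeta}\big)=0
\qquad\text{for all }\zeta . $$
Since $c\neq0$, this means $w=-g_{w\bar u}\,u$. Pairing with $\bar u$, we
get $g_{w\bar u}=0$, and then $w=0$.

\vsv

{\bf Claim 2:} {\em The vector $u$ lies in $N$.}

\vsv

By Claim 1, equation \eqref{reduced} with $\xi=\zeta$ says that
$3c\,T_{uv\zeta}^2=0$ for every $\zeta$. So $T(u,v)=0$, and $v$ was
arbitrary.

\vsv

A unit vector cannot lie in both $N$ and $N^\perp$. Hence $T$ vanishes at
every point, and $g$ is K\"ahler.
\end{proof}

\noindent{\em Remark:} Condition \eqref{skt} was differentiated only
twice. So for any Hermitian metric with $H\equiv c\neq0$, the torsion
vanishes at each point where the $2$-jet of
$\partial\overline{\partial}\omega$ vanishes.

\begin{proof}[{\bf Proof of Corollary \ref{rbc}}]
By \cite{XYZ} (see also \cite[Section 2]{Tang}), if the real bisectional
curvature is a constant $c$, then in every unitary frame
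\begin{equation}\label{rbceq}
R^c_{i\bar jk\bar l}+R^c_{k\bar li\bar j}=2c\,\delta_{il}\delta_{kj}.
\end{equation}
In particular $H\equiv c$. Tang showed by a local computation that, for
$c\neq0$, such a metric is pluriclosed \cite[Lemma 3.1]{Tang}. So it is
K\"ahler by Theorem \ref{nonzero}. Then \eqref{rbceq} gives
$R^c_{1\bar12\bar2}=0$ and $R^c_{1\bar22\bar1}=c$, whereas these two
components are equal for a K\"ahler metric.
\end{proof}

\vs

\section{The case of zero curvature}\label{zerocase}

In this section we prove Theorem \ref{zero}. We first look at the metrics
\eqref{normalform}, which are positive definite near the origin. Their
coefficients are real affine functions, so they are pluriclosed. Since
$\partial g_{i\bar j}/\partial z_k=b_{kij}$ is skew-symmetric in $k,i$,
they have $\Gamma\equiv0$. Formula \eqref{curv} then gives
$$ R^c_{u\bar uv\bar v}=|T(u,v)|^2 . $$
Hence $H\equiv0$. Note that for $b\neq0$ these metrics are neither
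K\"ahler nor Chern flat.

\vsv

Conversely, let $g$ be pluriclosed with $H\equiv0$. Subtracting from
$\nabla^c$ half of its torsion, we obtain a torsion-free connection $D$
on $M$ which preserves the complex structure. In any holomorphic chart
its only Christoffel symbols are $\Gamma$ and $\overline{\Gamma}$.

\begin{lemma}\label{flatD}
The connection $D$ is holomorphic and flat.
\end{lemma}

\begin{proof}
Since $c=0$, Lemma \ref{vanish} applies to every unit vector $u$ at every
point. So $A_{\bar u\bar u}=0$ for all $u$, which gives $A=0$ and $B=0$.
Formula \eqref{defB} holds in any holomorphic chart, and now says that
$\Gamma$ is holomorphic.

Let $R^D$ be the curvature of this holomorphic connection. In a chart
with $\Gamma(p)=0$ we have $R^D(u,v)u=r(u,v)$ at $p$, which is zero by
Lemma \ref{vanish}. Thus $R^D(u,v)w$ is alternating in all three
arguments, and the first Bianchi identity gives $3R^D=0$.
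\end{proof}

By Lemma \ref{flatD}, each point is the center of a holomorphic chart in
which $\Gamma\equiv0$. After a linear change we may assume that
$g_{i\bar j}(0)=\delta_{ij}$. In this chart
$\partial_ug_{v\mu}=T_{uv\mu}$. The expression
$\partial_w\partial_ug_{v\mu}$ is then symmetric in $w,u$ and
skew-symmetric in $u,v$, so it is zero. Moreover \eqref{dbarT} holds at
every point of the chart, and gives $\partial_\xi T_{uv\mu}=0$. So the
functions $\partial_ug_{v\mu}$ are constant, and $g$ has the form
\eqref{normalform}.

\vsv

Finally, assume that $g$ is complete. The connections $D$ and $\nabla^c$
differ by a skew-symmetric tensor, so they have the same geodesics. These
have constant speed, because $\nabla^c$ is a metric connection, and hence
are defined for all time. Given $u,v\in T^{1,0}_pM$, let
$\gamma:{\mathbb R}\rightarrow M$ be the geodesic with
$\gamma'(0)=u+\bar u$, and let $v(t)$ be the $D$-parallel field along
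$\gamma$ with $v(0)=v$. In each of the above charts, $\gamma$ is an
affinely parametrized line and $v(t)$ has constant coefficients. So by
\eqref{normalform}, $|v(t)|^2$ is an affine function of $t$. Being
positive on ${\mathbb R}$, it is constant, and
$$ 0=\frac{d}{dt}\Big|_{t=0}|v(t)|^2=2\re T_{uv\bar v}. $$
Replacing $u$ by $\sqrt{-1}\,u$ and polarizing in $v$, we get $T=0$.
Therefore $b=0$ in every chart, and $g$ is K\"ahler and flat. Theorem
\ref{zero} is proved, and with it Corollary \ref{spaceforms}. \qed

\vs

\section{The flat tori revisited}\label{tori}

Let us return to the Riemannian connection. Denote by $R$ its curvature
tensor, and by $H^r(u)=R_{u\bar uu\bar u}/|u|^4$ its holomorphic
sectional curvature. For compact Hermitian manifolds with $H^r\equiv c$,
one again expects $g$ to be K\"ahler if $c\neq0$, and flat if $c=0$. On
tori, with arbitrary complex structures, the case $c\geq0$ follows from a
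short argument with the scalar curvature.

\begin{proposition}\label{torus}
Let $(M^n,g)$, $n\geq2$, be a compact Hermitian manifold with a finite
cover diffeomorphic to $T^{2n}_{\mathbb R}$. If $H^r\geq0$, then $R=0$.
Consequently, by \cite{KYZ} and \cite{WYauZ}, $M$ is finitely covered by
a flat complex torus or an affine BSV-torus.
\end{proposition}

\begin{proof}
We may assume that $M$ is a torus. Let $s$ be the scalar curvature of
$g$, and $h\geq0$ the average of $H^r$ over the unit vectors at a point.
In a unitary frame put $s_1=\sum R_{i\bar jj\bar i}$ and
$s_2=\sum R_{ij\bar j\bar i}$. Then $s=2s_1+2s_2$. The first Bianchi
identity gives $\sum R_{i\bar ij\bar j}=s_1-s_2$, so that
$n(n+1)h=2s_1-s_2$. Let $\vartheta$ be the Lee form, defined by
$d\omega^{n-1}=\vartheta\wedge\omega^{n-1}$. We use the known identity
$4s_2=|\vartheta|^2+2d^*\vartheta$ (see \cite{Gauduchon}; it is the trace
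of the formula for $R_{ij\bar k\bar l}$ in \cite[Lemma 7]{YZ}). It gives
$$ s=n(n+1)h+\tfrac34|\vartheta|^2+\tfrac32d^*\vartheta . $$
So for any smooth real function $f$,
\begin{equation}\label{ineq}
\int_M\big(3|df|^2+sf^2\big)
=\int_M\Big(n(n+1)hf^2+3\,\big|df+\tfrac12f\vartheta\big|^2\Big)\geq0 .
\end{equation}

Let $f>0$ be a first eigenfunction of the conformal Laplacian
$a_n\,d^*d+s$, with eigenvalue $\lambda$. Here
$a_n=\frac{4(2n-1)}{2n-2}>3$, and \eqref{ineq} shows that
$\lambda\int f^2\geq(a_n-3)\int|df|^2$. By Gromov and Lawson \cite{GL},
any metric of nonnegative scalar curvature on a torus is flat. The scalar
curvature of $f^{2/(n-1)}g$ has the sign of $\lambda$, so $\lambda$
cannot be positive. Hence $\lambda=0$ and $f$ is constant. Then $s=0$,
and $g$ is flat by the same theorem.
\end{proof}

For $\nabla$ and $\nabla^b$, the analogue of \eqref{main} contains an
additional term quadratic in the torsion. No choice of chart makes it
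vanish at $p$, so the proof of Lemma \ref{second} does not carry over.
For $\nabla^b$ the answer must also be different, since the standard Hopf
surface is pluriclosed and Bismut flat. We are led to the following.

\begin{question}
Let $(M^n,g)$ be a complete pluriclosed manifold. If its Riemannian
holomorphic sectional curvature is constant, must $g$ be K\"ahler? If its
Bismut holomorphic sectional curvature is constant, must $g$ be K\"ahler
or Bismut flat?
\end{question}

\vs

\begin{thebibliography}{99}

\bibitem{ADM} V. Apostolov, J. Davidov and O. Mu\v{s}karov,
\emph{Compact self-dual Hermitian surfaces,} Trans. Amer. Math. Soc.
{\bf 348} (1996), 3051--3063.

\bibitem{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of
constant non-positive (Hermitian) holomorphic sectional curvature on a
compact complex surface is K\"ahler,} Math. Z. {\bf 190} (1985), 39--43.

\bibitem{Boothby} W. Boothby, \emph{Hermitian manifolds with zero
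curvature,} Michigan Math. J. {\bf 5} (1958), 229--233.

\bibitem{BSV} L. Borisov, S. Salamon and J. Viaclovsky, \emph{Twistor
geometry and warped product orthogonal complex structures,} Duke Math. J.
{\bf 156} (2011), 125--166.

\bibitem{BT} K. Broder and K. Tang, \emph{On Hermitian manifolds with
vanishing curvature,} Math. Z. (2025).

\bibitem{CCN} H. Chen, L. Chen and X. Nie, \emph{Chern--Ricci curvatures,
holomorphic sectional curvature and Hermitian metrics,} Sci. China Math.
{\bf 64} (2021), 763--780.

\bibitem{CZ} S. Chen and F. Zheng, \emph{Hermitian threefolds with
constant holomorphic sectional curvature,} preprint, arXiv:2609.39282.

\bibitem{Gauduchon} P. Gauduchon, \emph{Complex structures on compact
conformal manifolds of negative type,} in: Complex Analysis and Geometry,
Lecture Notes Pure Appl. Math. 173, Dekker, New York, 1996, 201--212.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature
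in the presence of a fundamental group. I,} Ann. of Math. (2) {\bf 111}
(1980), 209--230.

\bibitem{HW} Z. Huang and X. Wan, \emph{Compact locally conformal
K\"ahler manifolds with constant Chern holomorphic sectional curvature,}
preprint, arXiv:2606.24425.

\bibitem{KYZ} G. Khan, B. Yang and F. Zheng, \emph{The set of all
orthogonal complex structures on the flat $6$-tori,} Adv. Math. {\bf 319}
(2017), 451--471.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of
differential geometry, Vol. II,} Interscience, New York, 1969.

\bibitem{QT1} X. Qin and Y. Tian, \emph{Chern holomorphic sectional
curvature: canonical ampleness, rigidity, and flatness counterexamples,}
preprint, arXiv:2609.25762.

\bibitem{QT2} X. Qin and Y. Tian, \emph{Hyperbolicity, canonical
ampleness, and compact complex spaces of general type,} preprint,
arXiv:2611.41453.

\bibitem{RZ} P. Rao and F. Zheng, \emph{Pluriclosed manifolds with
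constant holomorphic sectional curvature,} Acta Math. Sin. (Engl. Ser.)
{\bf 38} (2022), 1094--1104.

\bibitem{Tang} K. Tang, \emph{Hermitian manifolds with constant
holomorphic sectional curvature or real bisectional curvature,} preprint,
arXiv:2609.14392.

\bibitem{WYZ} Q. Wang, B. Yang and F. Zheng, \emph{On Bismut flat
manifolds,} Trans. Amer. Math. Soc. {\bf 373} (2020), 5747--5772.

\bibitem{WYauZ} Q. Wang, S.-T. Yau and F. Zheng, \emph{Orthogonal complex
structures on flat tori,} preprint, arXiv:2609.08238.

\bibitem{YZ} B. Yang and F. Zheng, \emph{On curvature tensors of
Hermitian manifolds,} Comm. Anal. Geom. {\bf 26} (2018), 1195--1222;
arXiv:1602.01189.

\bibitem{XYZ} X. Yang and F. Zheng, \emph{On real bisectional curvature
for Hermitian manifolds,} Trans. Amer. Math. Soc. {\bf 371} (2019),
2703--2718.

\end{thebibliography}

\end{document}
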